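\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ave}{\operatorname{Ave}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Eigenvector bundles of infinite rank]{Similarity to the backward shift and eigenvector bundles of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

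\begin{abstract}
Kwon and Treil described the contractions with an eigenvector bundle of finite rank that are similar to a backward shift. We give a geometric description valid in every rank: similarity holds exactly when the uniform equivalence of the eigenvector bundles survives small perturbations. The best similarity constant is the reciprocal of a pseudoconvexity radius. We also show that in infinite rank the curvature and finitely many of its derivatives cannot decide similarity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
\begin{description}
\item[$\D$, $\T$, $m$] the unit disk, the unit circle, and normalized arc length;
\item[$\Delta$, $\mu$] $\Delta=\p\bar\p$ and $d\mu=\frac2\pi\log\frac1{|z|}\,dxdy$;
\item[$|\cdot|$, $\|\cdot\|$] the norm of a value of a function (vector or operator), and the norm of the function itself;
\item[$H^2_E$, $H^\infty$] Hardy classes; elements of $H^\infty$ may be vector- or operator-valued;
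\item[$k_{\bar\la}$] the function $1/(1-\la z)$;
\item[$P_V$] the orthogonal projection onto $V$; for an orthogonal projection $\Pi$ we put $\Pi^\perp=I-\Pi$;
\item[$\Gr$] the set of closed subspaces of a Hilbert space $E$, with the metric $d(V,W)=|P_V-P_W|$.
\end{description}
Hilbert spaces are separable, and inner products are linear in the first variable.

\setcounter{section}{-1}
\section{Introduction and results}

Cowen and Douglas \cite{CD} showed that an operator with a complete analytic family of eigenvectors is determined, up to unitary equivalence, by its eigenvector bundle. Kwon and Treil \cite{KT} used this bundle to recognize the contractions similar to the backward shift $S_n^*$ of finite multiplicity $n$; see also the earlier work of Uchiyama \cite{U}. Our aim is to remove the restriction $n<\infty$.

A family of closed subspaces $V(\la)$ is a \emph{holomorphic curve} if locally $V(\la)=\ran F(\la)$ for a holomorphic $F$ with left invertible values. A curve over $\D$ is \emph{uniformly trivial} if one can take a single $F\in H^\infty$ with $F^*F\ge\delta^2I$ on $\D$ for some $\delta>0$. Such an $F$ is called a \emph{frame}.

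As in \cite{KT}, the operator $T$ on $H\ne\{0\}$ is subject to the following assumptions:
\begin{itemize}
\item[(A1)] $\|T\|\le1$;
\item[(A2)] the subspaces $\ker(T-\la I)$, $\la\in\D$, span $H$;
\item[(A3)] they form a holomorphic curve, of dimension $n\le\infty$.
\end{itemize}
Let $D=(I-T^*T)^{1/2}$ and let $E$ be the closure of $\ran D$. Put
\[
E(\la)=D\ker(T-\la I)\subset E,\qquad \Pi(\la)=P_{E(\la)}.
\]
Since $|Dv|^2=(1-|\la|^2)|v|^2$ on $\ker(T-\la I)$, the curve $E(\cdot)$ is the eigenvector bundle with the metric of the scalar backward shift divided out. So the bundles of $T$ and $S_n^*$ are uniformly equivalent, in the sense of \cite{KT}, exactly when $E(\cdot)$ is uniformly trivial. For $n<\infty$, the squared Hilbert--Schmidt norm of $\p\Pi$ is the difference of their mean curvatures.

The theorem of Kwon and Treil says that for $n<\infty$ the following are equivalent: similarity to $S_n^*$, uniform triviality of $E(\cdot)$, boundedness of the Green potential of the curvature difference, and a Carleson-type form of the last condition.

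Less is known for $n=\infty$. Uniform triviality is then insufficient, because the operator corona theorem fails \cite{Tr,Ga}. It remains sufficient when there is a frame with relatively compact range \cite{Br}. Treil and Wick \cite{TW} proved that a bounded Green potential of $|\p\Pi|^2$ is always sufficient, and is necessary when $E(\la)$ has finite dimension or codimension. The criterion of Sz.-Nagy and Foia\c s \cite{SF2} covers all ranks, but it is phrased through the characteristic function. We know of no earlier necessary and sufficient geometric condition for all ranks.

To state ours, consider the tubes
\[
\cN_\e=\{(\la,V)\in\D\times\Gr:\ d(V,E(\la))<\e\}.
\]
A map into $\D\times\Gr$ is holomorphic if its first component is a holomorphic function and its second is a holomorphic curve. A function is \emph{plurisubharmonic} if it is upper semicontinuous and subharmonic along all such maps.

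An open set $\Omega\subset\D\times\Gr$ is \emph{pseudoconvex} if it obeys the continuity principle. This means the following. Let $f_s$, $0\le s\le1$, be a jointly continuous family of maps of $\overline\D$, holomorphic in $\D$. If $f_s(\overline\D)\subset\Omega$ for $s>0$ and $f_0(\T)\subset\Omega$, then $f_0(\overline\D)\subset\Omega$.

A \emph{line} is a Riemann sphere of the form $\{(\la,V):V_0\subsetneq V\subsetneq V_1\}$, where $\la$, $V_0$, $V_1$ are fixed and $\dim V_1/V_0=2$. Finally, $\kappa(T)\in[1,\infty]$ is the infimum of $\|A\|\|A^{-1}\|$ over invertible $A$ with $AS_n^*=TA$.

\begin{thm}\label{main}
Let $T$ satisfy {\rm(A1)--(A3)}, with $1\le n\le\infty$. The following are equivalent.
\begin{enumerate}
\item $T$ is similar to $S_n^*$.
\item For some $\e>0$, every holomorphic curve $V$ in $E$ over $\D$ with $\sup_\la d(V(\la),E(\la))<\e$ is uniformly trivial.
\item For some $\e>0$, there is a plurisubharmonic function $\varphi$ on $\cN_\e$ with
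\[
\varphi(\la,V)=\log d(V,E(\la))+O(1).
\]
\item For some $\e\in(0,1]$, the tube $\cN_\e$ lies in a pseudoconvex open set that contains no line.
\end{enumerate}
Moreover, {\rm(4)} holds for a given $\e\in(0,1]$ if and only if $\e\le1/\kappa(T)$.
\end{thm}

\begin{rem}
Statement (2) asks that the uniform equivalence of \cite{KT} be stable. For $n<\infty$ stability is automatic, by the theorem of Kwon and Treil. Our proof uses only rank one deformations of $E(\cdot)$, and these are again eigenvector curves of contractions; see Remark \ref{r-op}.
\end{rem}

\begin{rem}
Statement (3) moves the curvature condition of \cite{KT} from the disk to a neighborhood of the curve. For example, let $E=\C^2$, $E(\la)=\C f(\la)$ and $V=\C w$. Then $d=|f_1w_2-f_2w_1|/(|f||w|)$. Off the curve, the complex Hessian of the bounded function $2(\varphi-\log d)$ must therefore dominate that of $\log|f|^2+\log|w|^2$. Here $\Delta\log|f|^2$ is the curvature difference.
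\end{rem}

One would prefer a criterion that involves only the curvature. Our second result rules this out, even if derivatives of the curvature are allowed.

\begin{thm}\label{local}
For every $N\ge1$ there are operators $T_1,T_2$ satisfying {\rm(A1)--(A3)} with $n=\infty$ such that
\begin{enumerate}
\item for every $\la\in\D$, the restrictions of $T_1$ and $T_2$ to $\ker(T_1-\la I)^{N+1}$ and $\ker(T_2-\la I)^{N+1}$ are unitarily equivalent;
\item both eigenvector bundles are uniformly equivalent to that of $S^*_\infty$;
\item $T_1$ is similar to $S_\infty^*$, but $T_2$ is not.
\end{enumerate}
\end{thm}

Statement (1) is contact of order $N$ in the sense of \cite{CD}. For large $N$ it makes the two curvatures, together with any prescribed finite set of covariant derivatives, unitarily equivalent at each point.

\section{Preliminaries}

\subsection{Curves and oblique projections}
Near each point $\la_0$, a holomorphic curve can be \emph{straightened}: $V(\la)=A(\la)V(\la_0)$ with $A$ holomorphic and invertible. Indeed, take $A(\la)=F(\la)L_0+P_{V(\la_0)}^\perp$, where $L_0=(F^*F)^{-1}F^*$ is evaluated at $\la_0$. The kernels of a holomorphic function with surjective values also form a holomorphic curve.

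If $R$, $R'$ are bounded projections onto $V$, $V'$, then
\begin{equation}\label{gap}
d(V,V')\le|R-R'|.
\end{equation}
This is because $d(V,V')$ is the larger of the norms of $P_{V'}^\perp P_V=P_{V'}^\perp(R-R')P_V$ and of the symmetric expression.

We have $E=V\dotplus W$ exactly when $J=P_V-P_W$ is invertible. In that case the projection $R$ onto $V$ along $W$ satisfies
\begin{equation}\label{buck}
R=P_VJ^{-1},\qquad J^{-1}=R+R^*-I,\qquad |J^{-1}|=\max(|R|,1);
\end{equation}
see \cite{Bu}.

\subsection{Known theorems}
By an \emph{analytic projection} onto a curve $V$ we mean a function $P\in H^\infty$ such that each $P(\la)$ is a projection onto $V(\la)$.

\begin{thm}[Treil--Wick \cite{TW}]\label{TW}
Let $V$ be a holomorphic curve over $\D$ and $\Pi=P_V$. If $\Delta\varphi\ge|\p\Pi|^2$ for a function $\varphi$ with $0\le\varphi\le K$, then there is an analytic projection onto $V$ whose norm is bounded in terms of $K$ alone.
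\end{thm}

Besides the Beurling--Lax theorem and inner-outer factorization, we use three classical results \cite{Ni,Pa,SF}.
\begin{itemize}
\item \emph{Corona theorem.} A column in $H^\infty$ with values in a Hilbert space, whose norm is bounded below, has a left inverse in $H^\infty$. Such a row has a right inverse.
\item \emph{Nehari--Page theorem.} For an operator-valued $\Phi\in L^\infty$, the norm of $g\mapsto P_-(\Phi g)$ on $H^2$ equals $\dist(\Phi,H^\infty)$. Here $P_-$ is the projection onto $L^2\ominus H^2$.
\item \emph{Commutant lifting.} An operator intertwining two contractions is the compression of an operator of the same norm intertwining given unitary dilations. An operator intertwining restrictions of backward shifts to invariant subspaces extends, with the same norm, to one intertwining the backward shifts.
\end{itemize}

\subsection{The model and analytic projections}
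For a holomorphic curve $V$ over $\D$, let $K_V\subset H_E^2$ be the closed span of the spaces $k_{\bar\la}V(\la)$, and let $T_V=S^*|K_V$.

By (A1) and (A2), $T^k\to0$ strongly. So $x\mapsto\sum_k z^kDT^kx$ is an isometry that intertwines $T$ with $S^*$ and sends $v\in\ker(T-\la I)$ to $k_{\bar\la}Dv$. Thus $T$ is unitarily equivalent to $T_V$ for $V=E(\cdot)$, and this curve satisfies
\begin{equation}\label{full}
\ker(T_V-\la I)=k_{\bar\la}V(\la),\qquad\la\in\D.
\end{equation}

For $F\in H^\infty$, let $\cT_F$ be the Toeplitz operator with symbol $F(\bar z)$. Then
\[
\cT_Fk_{\bar\la}e=k_{\bar\la}F(\la)e,\qquad \cT_F\cT_G=\cT_{FG},\qquad\|\cT_F\|=\|F\|_\infty,
\]
and every operator intertwining two backward shifts has this form. The next lemma is a version of the Sz.-Nagy--Foia\c s criterion; compare \cite{SF2} and \cite[Section 3]{KT}.

\begin{lm}\label{kappa}
{\rm(a)} If $V$ has a frame $F$ with a left inverse $L\in H^\infty$, then $\cT_F$ is a similarity from a backward shift to $T_V$, with condition number at most $\|F\|_\infty\|L\|_\infty$.

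{\rm(b)} If \eqref{full} holds, then $\kappa(T_V)$ is the least norm of an analytic projection onto $V$, and is infinite if there is none. Each such projection is $P=FL$, where $F$ is an inner frame, $L\in H^\infty$ and $LF=I$.
\end{lm}

\begin{proof}
(a) The operator $\cT_F$ has the left inverse $\cT_L$, so its range is closed. This range is spanned by the spaces $k_{\bar\la}V(\la)$.

(b) Let $P=FL$ be the inner-outer factorization. From $P^2=P$ we get $LF=I$, and then $\ran F=\ran P$. Since $\|L\|_\infty=\|P\|_\infty$, part (a) gives $\kappa(T_V)\le\|P\|_\infty$.

Conversely, let $AS_n^*=T_VA$ with $A$ invertible. Then $A=\cT_F$ for some $F$, and $\ran F=V$ by \eqref{full}. By commutant lifting, $A^{-1}$ extends to some $\cT_L$ of the same norm. Hence $LF=I$, and $P=FL$ has norm at most $\|A\|\|A^{-1}\|$. The least norm is attained by a normal families argument.
\end{proof}

\section{From similarity to the geometric conditions}\label{s2}

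Assume (1), put $\kappa=\kappa(T)$, and let $P=FL$ be an analytic projection onto $E(\cdot)$ of norm $\kappa$. We show that the kernel of $P$ is a complement of every nearby subspace. This idea is familiar from robust control in the gap metric \cite{GS}.

Let $\Omega$ be the open set where $J(\la,V)=P_V-P_{\ker P(\la)}$ is invertible. On $\Omega$, let $R(\la,V)$ be the projection onto $V$ along $\ker P(\la)=\ker L(\la)$. It is holomorphic along holomorphic maps, because $R=F_V(LF_V)^{-1}L$ whenever $V=\ran F_V$ with $F_V$ left invertible. By \eqref{buck}, $|J(\la,E(\la))^{-1}|\le\kappa$. Therefore $\cN_{1/\kappa}\subset\Omega$.

\emph{Statement {\rm(4)} holds with $\e=1/\kappa$.} On a line in $\Omega$ the holomorphic function $R$ would be constant, which is impossible. Let $f_s$ be as in the continuity principle. The functions $R\circ f_s$ are bounded on $\T$, uniformly in $s$. For $s>0$ the same bound holds on $\overline\D$ by the maximum principle. By \eqref{buck}, the operators $(J\circ f_s)^{-1}$ are uniformly bounded for $s>0$. Hence the limit $J\circ f_0$ is invertible.

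\emph{Statement {\rm(3)} holds.} On $\cN_{1/(2\kappa)}$ we have $|J^{-1}|\le2\kappa$. So \eqref{gap} and \eqref{buck} give
\[
d(V,E(\la))\le|R(\la,V)-P(\la)|\le4\kappa^2d(V,E(\la)).
\]
Take $\varphi=\log|R-P|$.

\emph{Statement {\rm(2)} holds.} If the graph of a curve $V$ lies in $\cN_{1/(2\kappa)}$, then $R(\la,V(\la))F(\la)$ is a bounded holomorphic function with range $V(\la)$ and left inverse $L(\la)$.

We also record the implication (3)$\implies$(4). Suppose $\log d-C\le\varphi\le\log d+C$ on $\cN_\e$, with $\e\le1$. The open set $\Omega'=\{\varphi<\log(\e/2)-C\}$ contains a smaller tube and lies in $\cN_{\e/2}$. In the continuity principle for $\Omega'$, the limit disk lies in $\cN_\e$, so the maximum principle for $\varphi\circ f_0$ places it in $\Omega'$. For $(\la,V)\in\cN_1$ the subspace $V$ is a complement of $E(\la)^\perp$. As above, this excludes lines.

\section{Stable uniform equivalence implies similarity}\label{s3}

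We prove (2)$\implies$(1) in two steps. First, stability allows us to lift bounded sections of the normal bundle $E/E(\la)$. Second, this lifting property yields an analytic projection.

By (2), the curve $E(\cdot)$ has a frame. The values of its outer factor are bounded below and have dense range, so they are invertible. Hence the inner factor is also a frame. We fix an inner frame $F$ with $F^*F\ge\delta^2I$.

\subsection{Lifting bounded sections}

\begin{lm}\label{lift}
If {\rm(2)} holds, there is a constant $M$ with the following property:
\begin{itemize}
\item[(L)] for each holomorphic $g:\D\to E$ with $|\Pi^\perp g|\le1$ on $\D$, there is $x\in H^\infty$ with $\Pi^\perp x=\Pi^\perp g$ and $\|x\|_\infty\le M$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\mathcal Q$ be the space of bounded functions $\eta$ on $\D$ that are locally of the form $\Pi^\perp g$ with $g$ holomorphic. Straightening gives, locally, a holomorphic $G_0$ with surjective values and $\ker G_0(\la)=E(\la)$. A bounded $\eta$ with $\eta=\Pi^\perp\eta$ lies in $\mathcal Q$ exactly when the functions $G_0\eta$ are holomorphic. So $\mathcal Q$ is complete in the supremum norm. By the open mapping theorem, it suffices to show that $x\mapsto\Pi^\perp x$ maps $H^\infty$ onto $\mathcal Q$.

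Let $f=Fe$ for a unit vector $e$. The corona theorem gives a row $y\in H^\infty$ with $yf=1$. Take $\eta\in\mathcal Q$, scaled so that $t=\|\eta\|_\infty\|y\|_\infty<\min(1/2,\e/4)$. Let $Z(\la)$ be the operator $x\mapsto(y(\la)x)\eta(\la)$, and put
\[
V(\la)=(I-Z(\la))^{-1}E(\la)=\{x:\ \Pi^\perp(\la)x=(y(\la)x)\,\eta(\la)\}.
\]
Locally $V$ is the kernel of $G_0(I-Z)$, which is holomorphic and surjective. So $V$ is a holomorphic curve. Comparing $(I-Z)^{-1}\Pi(I-Z)$ with $\Pi$ in \eqref{gap} gives $d(V(\la),E(\la))\le4t<\e$. By (2), $V$ has a frame $F_V$.

The vector $x_0=(I-Z)^{-1}f$ lies in $V$ and satisfies $|x_0|\le2$ and $|yx_0|=|1-y\eta|^{-1}\ge2/3$. Hence the norm of the row $yF_V$ is bounded below. By the corona theorem, $yF_Vp=1$ for some $p\in H^\infty$. Then $x=F_Vp$ satisfies $\Pi^\perp x=\eta$.
\end{proof}

\begin{rem}\label{r-op}
The curves $V$ used here satisfy \eqref{full}. Indeed, $E(\la)=\ker G(\la)$ for some $G\in H^\infty$ \cite[Section 1.2]{KT}. So $V=\ker G_V$, where $G_V=G(I-Z)\in H^\infty$, and $\cT_{G_V}$ annihilates $K_V$. Thus (2) need only be checked on the eigenvector bundles of contractions satisfying (A1)--(A3).
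\end{rem}

\subsection{From lifting to an analytic projection}
The implication (2)$\implies$(1) now follows from Lemma \ref{kappa} and the next theorem.

\begin{thm}\label{t-lift}
Let $F$ be inner with $F^*F\ge\delta^2I$ on $\D$, and let $\Pi=P_{\ran F}$. If {\rm(L)} holds, then $F$ has a left inverse in $H^\infty$.
\end{thm}

We will use the following observation. An $H^2$ function with values in $\ran F(\la)$ belongs to $FH^2$, because $F$ is bounded below.

\begin{proof}[Proof of Theorem \ref{t-lift}]
It is enough to find a constant $C$ such that
\begin{equation}\label{goal}
\dist(g,FH^2)\le C\|(I-FF^*)g\|_{L^2(\T)}
\end{equation}
for all $E$-valued polynomials $g$. Indeed, \eqref{goal} gives
\[
\|P_-F^*g\|_2^2\le C^2(\|g\|_2^2-\|F^*g\|_2^2)\le C^2(\|g\|_2^2-\|P_-F^*g\|_2^2).
\]
So the Hankel operator with symbol $F^*$ has norm less than $1$. By the Nehari--Page theorem, $\|F^*-L\|_\infty<1$ for some $L\in H^\infty$. Then $\|I-LF\|_\infty<1$, and $(LF)^{-1}L$ is a left inverse of $F$.

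We reduce \eqref{goal} to a problem of codimension one. Fix $g$ and $\tau>0$. In $E\oplus\C$ put $\wt F=(F,0)^T$ and $\wt g=(g,\tau)^T$. Then $\wt F$ has property (L) with constant $M+1$.

The shift-invariant subspace generated by $\wt FH^2$ and $\wt g$ is $\Theta H^2_{E_1}$ for an inner function $\Theta$. Thus
\[
\wt F=\Theta F_1,\qquad\wt g=\Theta g_1,
\]
where $F_1$ is inner, $F_1^*F_1\ge\delta^2I$ on $\D$, and $g_1\in H^\infty$. Since $F_1H^2$ and $g_1$ generate $H^2_{E_1}$, the closed subspace $\ran F_1(\la)+\C g_1(\la)$ equals $E_1$.

Let $\theta$ be the last row of $\Theta/\tau$. Then $\theta F_1=0$ and $\theta g_1=1$. Hence $\ker\theta(\la)=\ran F_1(\la)$, and the subharmonic function $u=\log|\theta|^2$ is smooth and bounded. Its bounds depend on $g$ and $\tau$, and we use only their finiteness.

For $\Pi_1=P_{\ran F_1}$ we have $\Pi_1^\perp=e^{-u}\theta^*\theta$. Differentiation gives
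\[
|\p\Pi_1|^2=\Delta u,\qquad \p\Pi_1=\Pi_1^\perp F_1'(F_1^*F_1)^{-1}F_1^*.
\]
Together with the Schwarz--Pick lemma, this yields
\begin{equation}\label{curv}
\Delta u\le\delta^{-2}|F_1'|^2\le\delta^{-2}(1-|z|^2)^{-2}.
\end{equation}

\begin{lm}\label{green}
The Green potential of $\Delta u$ is bounded by a constant depending only on $\delta$ and $M$.
\end{lm}

Granting this, Theorem \ref{TW} provides an analytic projection $P_1$ onto $\ran F_1$ with $\|I-P_1\|_\infty\le C$, where $C=C(\delta,M)$. We have $P_1g_1\in F_1H^2$ and $(I-P_1)F_1=0$. Therefore
\[
\dist(g_1,F_1H^2)\le\|(I-P_1)g_1\|_2\le C\|(I-F_1F_1^*)g_1\|_2.
\]
Multiplication by $\Theta$ is isometric, so
\[
\dist(g,FH^2)^2\le\dist(\wt g,\wt FH^2)^2\le C^2\bigl(\|(I-FF^*)g\|_2^2+\tau^2\bigr).
\]
Letting $\tau\to0$ proves \eqref{goal}.
\end{proof}

\subsection{Proof of Lemma \ref{green}}
We test (L) on a random constant vector. Its mean squared distance to $F_1H^2$ is at least a multiple of the potential, while (L) bounds the same quantity by the square root of the potential. The second estimate needs a harmonic majorant.

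\begin{lm}\label{major}
Let $u$ be smooth, bounded and subharmonic, with $\Delta u\le\delta^{-2}(1-|z|^2)^{-2}$. Let $\psi\ge0$ be smooth and bounded, with $\Delta\psi\ge-2\psi\Delta u$. Then $\psi\le h$ for a positive harmonic function $h$ with
\[
h(0)\le C_\delta\Bigl(1+\liminf_{r\to1}\int_\T\psi(r\zeta)\,dm+\int_\D\psi\,\Delta u\,d\mu\Bigr).
\]
\end{lm}

\begin{proof}
Write $b=|z-\la|/|1-\bar z\la|$. The potential
\[
U(\la)=\frac4\pi\int_\D\log\frac1b\ \psi(z)\Delta u(z)\,dxdy
\]
is bounded and nonnegative, and $\psi-U$ is subharmonic. In $r\D$, the function $\psi-U$ is therefore at most the Poisson integral of $\psi|_{r\T}$. Passing to a limit gives $\psi\le h_1+U$, where $h_1\ge0$ is harmonic and $h_1(0)$ is the lower limit in the statement.

By the bound on $\Delta u$ and conformal invariance, we can fix $s=s(\delta)\le1/2$ so that the region $b<s$ contributes at most $\frac16\sup_{b<s}\psi$ to $U(\la)$. For $b\ge s$,
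\[
2\log\frac1b\le\frac{1-b^2}{s^2}\le\frac{1-|z|^2}{s^2}\,\re\frac{1+\bar z\la}{1-\bar z\la}.
\]
The right side is harmonic in $\la$. So the remaining part of $U$ is at most a harmonic function $h_2\ge0$ with $h_2(0)\le2s^{-2}\int\psi\Delta u\,d\mu$.

Put $h_3=1+h_1+h_2$ and $\Lambda=\sup\psi/h_3<\infty$. By Harnack's inequality, $h_3(z)\le3h_3(\la)$ when $b<s$. Hence $\Lambda\le1+\Lambda/2$, and $h=2h_3$ works.
\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
Composition with an automorphism of $\D$ preserves (L), the inner factorization $\wt F=\Theta F_1$, and the properties of $\theta$. So it suffices to bound $W=\int\Delta u\,d\mu$. This number is finite because $u$ is bounded.

Let $(e_j)$ be an orthonormal basis of $E_1$. Let $v=\sum_{j\le k}\pm e_j$, and write $\Ave$ for the average over all choices of signs.

\emph{Lower estimate.} By the Littlewood--Paley identity,
\[
\dist(v,F_1H^2)^2=|v|^2-|F_1(0)^*v|^2\ge\int|(F_1')^*v|^2\,d\mu.
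\]
As $k$ grows, $\Ave|(F_1')^*v|^2$ increases to the squared Hilbert--Schmidt norm of $F_1'$. By \eqref{curv},
\begin{equation}\label{lower}
\sup_k\,\Ave\,\dist(v,F_1H^2)^2\ge\delta^2W.
\end{equation}

\emph{Upper estimate.} Put $\psi=|\Pi_1^\perp v|^4=|\theta v|^4e^{-2u}$. Since $\theta v$ is holomorphic, $\Delta\psi\ge-2\psi\Delta u$. The fourth moment inequality for random signs gives $\Ave\psi\le3$ at each point. By Lemma \ref{major} and Fatou's lemma, $\psi\le h$ with
\[
\Ave h(0)\le C_\delta(4+3W).
\]

Let $\Phi$ be holomorphic with $\re\Phi=h$ and $\Phi(0)=h(0)$, and put $\omega=\Phi^{1/4}$. Then $|\Pi_1^\perp v|\le|\omega|$. Also $|\omega|^2\le\sqrt2\,\re\Phi^{1/2}$, so $\|\omega\|_2^2\le\sqrt{2h(0)}$.

The contraction $\Theta(\la)$ maps $\ran F_1(\la)$ onto $\ran\wt F(\la)$. Hence $\Theta v/\omega$ is within distance $1$ of $\ran\wt F$ at each point. By (L), there is $x$ with $\|x\|_\infty\le M+1$ such that $\Theta v-\omega x$ has values in $\ran\wt F$. This function therefore lies in $\wt FH^2$, and
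\[
\dist(v,F_1H^2)^2=\dist(\Theta v,\wt FH^2)^2\le(M+1)^2\sqrt{2h(0)}.
\]
Averaging and using \eqref{lower}, we obtain
\[
\delta^2W\le(M+1)^2\sqrt{2C_\delta(4+3W)}.
\]
Since $W$ is finite, it is bounded in terms of $\delta$ and $M$.
\end{proof}

\section{Pseudoconvexity implies similarity}\label{s4}

Let $\Omega\supset\cN_\e$ be pseudoconvex and contain no line, and put $c=\sqrt{\e^{-2}-1}$. We construct an analytic projection onto $E(\cdot)$ of norm at most $\sqrt{1+c^2}=1/\e$. By Lemma \ref{kappa} and Section \ref{s2}, this will complete the proof of Theorem \ref{main}.

The idea of solving scalar corona problems through pseudoconvex sets is due to Berndtsson and Ransford \cite{BR} and S\l odkowski \cite{Sl}. We apply it along lines in $\Gr$. The passage from a bilinear estimate to a projection follows \cite{TW}.

\subsection{A bilinear estimate}

\begin{lm}\label{bil}
Let $g$ be an $E$-valued polynomial in $\la$ with $g(0)=0$, and let $h$ be an $E$-valued polynomial in $\bar\la$. Then for $0<r<1$,
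\[
\Bigl|\int_{r\T}\langle\Pi g,h\rangle\,dm\Bigr|\le c\int_{r\T}|\Pi^\perp g|\,|\Pi h|\,dm.
\]
\end{lm}

\begin{proof}
Put $\eta=\Pi^\perp g$, $\xi=\Pi h$, $a=\langle\eta,h\rangle$ and $\rho=|\xi||\eta|$. The function $\langle g,h\rangle$ is holomorphic and vanishes at $0$. So the integral on the left equals $-\int_{r\T} a\,dm$. It vanishes if $\xi\equiv0$ or $\eta\equiv0$. Otherwise, straightening shows that the zeros of $\rho$ are isolated.

Where $\rho(\la)>0$, define for $w\in\C$
\[
V(\la,w)=\{v+tg(\la):\ v\in E(\la),\ t\in\C,\ \langle v+tg(\la),h(\la)\rangle=tw\}.
\]
This subspace depends holomorphically on $(\la,w)$, since it is the kernel of a nonzero holomorphic functional on the curve $E(\la)+\C g(\la)$. Equivalently,
\[
V(\la,w)=\{v+t\eta:\ v\in E(\la),\ \langle v,\xi\rangle=t(w-a)\}.
\]
For fixed $\la$, these subspaces together with $E(\la)$ form a line. For $w\ne a$, the subspace $V(\la,w)$ is the graph of a rank one operator $E(\la)\to E(\la)^\perp$ of norm $\rho/|w-a|$. Thus
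\[
d(V(\la,w),E(\la))=\rho\,(\rho^2+|w-a|^2)^{-1/2}.
\]

It follows that the set $\cK(\la)=\{w\in\C:(\la,V(\la,w))\notin\Omega\}$ is nonempty, compact, and contained in the disk $|w-a|\le c\rho$. The function $\sigma(\la)=\max\{\re w:w\in\cK(\la)\}$ is upper semicontinuous, and
\begin{equation}\label{sig}
|\sigma-\re a|\le c\rho.
\end{equation}

We claim that $\sigma$ is subharmonic where $\rho>0$. If not, there are a closed disk $B$ in this region and a polynomial $q$ such that $\sigma\le\re q$ on $\p B$, while $\sigma-\re q$ has a positive maximum over $B$ at a point $\la_0$. Choose $w_0\in\cK(\la_0)$ with $\re w_0=\sigma(\la_0)$, and consider
\[
f_s(\la)=\bigl(\la,\ V(\la,\ q(\la)-q(\la_0)+w_0+s)\bigr),\qquad\la\in B.
\]
Then $f_s(B)\subset\Omega$ for $s>0$, and $f_0(\p B)\subset\Omega$. But $f_0(\la_0)\notin\Omega$, which contradicts pseudoconvexity.

By \eqref{sig}, setting $\sigma=\re a$ at the zeros of $\rho$ makes $\sigma$ continuous at these points. So $\sigma$ is subharmonic in $\D$, and $\sigma(0)=0$ because $\eta(0)=0$. Hence
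\[
0\le\int_{r\T}\sigma\,dm\le\re\int_{r\T}a\,dm+c\int_{r\T}\rho\,dm.
\]
Multiplying $g$ by a suitable unimodular constant gives the lemma.
\end{proof}

\subsection{Construction of the projection}
Fix $r<1$ and work in $L^2_E(r\T)$. Let $H_1$ and $H_2$ be the closures of the sets of functions $\Pi^\perp g$ and $\Pi h$, with $g,h$ as in Lemma \ref{bil}. By that lemma,
\[
\langle\Gamma\,\Pi^\perp g,\Pi h\rangle=\int_{r\T}\langle\Pi g,h\rangle\,dm
\]
defines an operator $\Gamma:H_1\to H_2$ with $\|\Gamma\|\le c$.

Let $U$ be multiplication by $\la/r$. Then $UH_1\subset H_1$, $U^*H_2\subset H_2$, and $\Gamma U=P_{H_2}U\Gamma$ on $H_1$. By commutant lifting, $\Gamma$ is the compression of an operator $\Pi^\perp L_E^2\to\Pi L_E^2$ that commutes with $U$ and has norm at most $c$. This operator is multiplication by a function $Y=\Pi Y\Pi^\perp$ with $\|Y\|_\infty\le c$.

Put $P_r=\Pi-Y$. Then $\int\langle P_rg,h\rangle\,dm=0$ for all $g,h$ as above, so $P_r\in H^\infty(r\D)$. On $r\T$ we have $P_rP_r^*=\Pi+YY^*$, which gives $\|P_r\|_\infty\le\sqrt{1+c^2}$.

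The identities $\Pi P_r=P_r$ and $P_r\Pi=\Pi$ hold almost everywhere on $r\T$. After straightening, they say that certain blocks of a holomorphic function are $0$ or $I$. By the boundary uniqueness theorem and analytic continuation, they hold throughout $r\D$.

Along a sequence $r\to1$, the functions $P_r$ converge pointwise in the weak operator topology. The limit is holomorphic and keeps both identities and the norm bound. It is the required projection. \qed

\section{Connection with the Operator Corona Problem}\label{s5}

Let $F\in H^\infty$ satisfy $F^*F\ge\delta^2I$. The Operator Corona Problem asks when $F$ has a left inverse in $H^\infty$. By Nikolski's lemma \cite[Lemma 0.1]{TW}, this happens exactly when there is an analytic projection onto $\ran F$. For inner $F$, the least norms of the left inverse and of the projection coincide \cite[Remark 1.1]{TW}.

Apart from Remark \ref{r-op}, the arguments about analytic projections in Sections \ref{s2}--\ref{s4} apply to any holomorphic curve. Also, such a projection $P$ gives (L) with $x=(I-P)g$. We obtain the following.

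\begin{cor}
The function $F$ has a left inverse in $H^\infty$ if and only if the curve $E(\la)=\ran F(\la)$ satisfies one of {\rm(L)} and statements {\rm(2), (3), (4)} of Theorem \ref{main}. If $F$ is inner and left invertible, the least norm of a left inverse is the reciprocal of the largest $\e$ allowed in {\rm(4)}.
\end{cor}

Treil and Wick \cite{TW} ask for a condition that is preferably local. The next section produces two such functions $F$ whose derivatives up to order $N$ are unitarily equivalent at every point, and only one of which is left invertible.

\section{Remark about local conditions}

We prove Theorem \ref{local}. The starting point is a result of Treil \cite{Tr}: there are $\delta>0$ and finite matrix functions $F_k\in H^\infty$ with $4\delta^2I\le F_k^*F_k\le I$ such that the least norm $\ell_k$ of a left inverse of $F_k$ tends to infinity. Each $\ell_k$ is finite by the matrix corona theorem.

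Write $j_\la F=(F(\la),F'(\la),\dots,F^{(N)}(\la))$ for the jet of $F$ at $\la$. The plan is to hide the jets of the $F_k$ among the jets of functions with uniformly bounded left inverses.

\begin{lm}\label{jet}
There is $M=M(\delta,N)\ge1$ with the following property. If $F\in H^\infty$ satisfies $\delta^2I\le F^*F\le4I$ and $\la\in\D$, then $j_\la F=j_\la\wt F$ for some $\wt F$ that has norm at most $M$ and a left inverse of norm at most $M$.
\end{lm}

\begin{proof}
Composing with an automorphism, we may take $\la=0$. Let $L_0$ be a left inverse of $F(0)$ with $|L_0|\le1/\delta$. For $|z|\le\delta/8$ we have $|L_0F(z)-I|\le1/2$. So $\log(L_0F)$ is holomorphic and bounded by $1$ there. Its Taylor polynomial $A$ of degree $N$ is bounded on $\D$ in terms of $\delta$ and $N$. Put
\[
\wt F=F+F(0)(e^A-L_0F).
\]
Then $j_0\wt F=j_0F$, and $e^{-A}L_0\wt F=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
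Given a matrix function $F$ and $t>0$, let $B$ be the set of matrix polynomials $p$ of the same size, with degree at most $N$ and $\|p\|_\infty<t$. Equip $B$ with Lebesgue measure. The \emph{block} $(F,t)$ is the function $\bF$ whose value at $\la$ is multiplication by $F(\la)+p(\la)$, acting between the spaces of vector-valued $L^2$ functions of $p\in B$.

If $LF=I$ and $t\|L\|_\infty\le1/2$, then $(I+Lp)^{-1}L$ defines a left inverse of $\bF$ of norm at most $2\|L\|_\infty$. To a block we attach the set
\[
O=\{(\la,j_\la(F+p)):\ \la\in\D,\ p\in B\}.
\]
It is open in a finite-dimensional space, because $j_\la$ is a linear isomorphism on polynomials of degree at most $N$.

The \emph{bad} blocks are $(F_k,t_k)$ with $t_k=\min(\delta,1/(2\ell_k))$. They are left invertible and satisfy $\delta^2I\le\bF^*\bF\le4I$. Any left inverse of such a block has norm at least $\ell_k/2$. Otherwise the same perturbation argument would give a left inverse of $F_k\otimes I$ of norm less than $\ell_k$, and compression would give one of $F_k$.

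The \emph{good} blocks are $(\wt F,1/(2M))$ with $\wt F$ as in Lemma \ref{jet}. They and their left inverses are uniformly bounded. By Lemma \ref{jet}, the set $O$ of each bad block is covered by the sets $O$ of good blocks. By Lindel\"of's theorem, countably many good blocks suffice for all $k$.

Let $\bF_1$ be the orthogonal sum of these good blocks, each repeated infinitely often. Let $\bF_2$ be the orthogonal sum of $\bF_1$ and all the bad blocks. Both functions are bounded and bounded below, and only $\bF_1$ has a left inverse in $H^\infty$.

Fix $\la$. After the affine change of variable $p\mapsto j_\la(F+p)$, the jet of a block becomes multiplication by the matrix coordinates on $L^2$ of the slice of $O$ over $\la$. The slice of a bad block splits into countably many measurable pieces, each contained in the slice of a chosen good block. Each piece gives a direct summand of the jet of that good block, and the infinite repetition absorbs it. Hence there are unitary operators $U$, $U_*$ with
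\begin{equation}\label{jets}
U\bF_1^{(i)}(\la)=\bF_2^{(i)}(\la)U_*,\qquad0\le i\le N.
\end{equation}

For $\nu=1,2$, let $T_\nu=T_V$ with $V=\ran\bF_\nu$. This operator is the orthogonal sum of the operators of its blocks, and Lemma \ref{kappa}(a) applies to each block. So \eqref{full} holds, and $\ker(T_\nu-\la I)^{N+1}$ is the closed span of the vectors
\[
\p_\la^{\,i}\bigl(k_{\bar\la}\bF_\nu(\la)e\bigr),\qquad0\le i\le N.
\]
In particular (A1)--(A3) hold. By \eqref{jets}, the operator $U$, acting on values, maps one of these spans onto the other. It also intertwines the backward shifts, which proves statement (1).

Statement (2) holds because $\bF_1$ and $\bF_2$ are frames. Statement (3) follows from Lemma \ref{kappa} and Nikolski's lemma.
\end{proof}

\end{document}
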